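\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\lsw}{\lambda_{\mathrm{SW}}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
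\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[An invariant of negative definite $4$-manifolds]{Seiberg--Witten equations, cyclic covers, and an invariant of negative definite $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mrowka, Ruberman and Saveliev constructed a Seiberg--Witten invariant of a homology $S^1\times S^3$ that lifts the Rohlin invariant. We construct it for every closed oriented smooth $4$-manifold $X$ with $b_2^+=0$ and a primitive class in $H^1(X;\Z)$, with no other condition on the homology or on the cross-sections of $X$. It still lifts the Rohlin invariant when $X$ is spin. We then prove that it is independent of the \spinc{} structure if $H_1(X;\Z)$ has no torsion; in general, this is true of its sum over torsion twists. The proof applies $PU(2)$ monopoles to cyclic covers of $X$ of large prime order.
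\end{abstract}

\maketitle

\section{Introduction}

We extend the invariant $\lsw$ of Mrowka, Ruberman and Saveliev \cite{MRS} to all closed oriented smooth $4$-manifolds with $b_2^+=0$ and $b_1>0$. The main theorem of \cite{MRS} is about manifolds with the integral homology of $S^1\times S^3$. It says that the number of Seiberg--Witten monopoles, corrected by the index of an end-periodic Dirac operator, is a smooth invariant lifting the Rohlin invariant. Section 10 of that paper carries the construction over to negative definite manifolds $X$ with $H_1(X;\Z)=\Z$, provided that $b_2(X)=1$ or that an integral homology sphere generates $H_3(X;\Z)$. It leaves two questions open: whether these extra hypotheses can be removed, and whether the $2^{b_2-1}$ numbers coming from the various \spinc{} structures agree up to sign. We answer both questions affirmatively, and we allow $b_1$ to be arbitrary.

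The definition goes as follows. Let $\xi\in H^1(X;\Z)$ be primitive, and call a \spinc{} structure $\s$ \emph{sharp} if $c_1(\s)^2=\sign X$. When $b_1(X)=1$, the class $\xi$ is a homology orientation, and the sharp structures are the only ones whose moduli spaces have non-negative expected dimension. For a suitable choice $\fp$ of metric and perturbations, let $\#\M(X,\s,\fp)$ be the number of monopoles lying over a circle in the Picard torus parallel to $\xi$. Choose a connected hypersurface $Y$ dual to $\xi$ and a compact \spinc{} manifold $Z$ bounded by $Y$. Attach half of the infinite cyclic cover $\tilde X$ to $Z$ to obtain an end-periodic manifold $Z_+$, and set
\begin{equation}\label{E:w}
w(X,\s,\fp)=\ind_\C D^+(Z_+)-\frac18\Big(c_1(\s_Z)^2-\sign Z+\delta(Y,\s)\Big).
\end{equation}
Apart from $\delta(Y,\s)$, this is the correction term of \cite{MRS}. The rational number $\delta(Y,\s)$ records how $Y$ cuts through a canonical orthonormal basis for the intersection form of $\tilde X$. Without it, the right hand side would depend on $Y$.

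\begin{thm}\label{T:A}
Let $X$ be a closed connected oriented smooth $4$-manifold with $b_2^+(X)=0$, let $\xi\in H^1(X;\Z)$ be primitive, and let $\s$ be sharp. The rational number
\[
\lsw(X,\xi,\s)=\#\M(X,\s,\fp)-w(X,\s,\fp)
\]
depends only on the oriented diffeomorphism type of $(X,\xi,\s)$, and it equals the invariant of \cite{MRS} whenever that is defined. If $\s$ comes from a spin structure and $Z$ is a spin filling of $Y$, then
\[
\lsw(X,\xi,\s)\equiv-\sign(Z)/8\pmod{2\Z}.
\]
\end{thm}

The class of $\sign(Z)/8$ in $\Q/2\Z$ is the Rohlin invariant of $Y$. The minus sign is immaterial when this class is integral, which it need not be even for a homology $S^1\times S^3$.

\begin{thm}\label{T:B}
For $X$ and $\xi$ as in Theorem \ref{T:A}, the sum
\[
\sum_{K\in\Tors H^2(X;\Z)}\lsw(X,\xi,\s\otimes K)
\]
has the same value for all sharp $\s$. In particular, if $H_1(X;\Z)$ is torsion free, then $\lsw(X,\xi,\s)$ is an invariant of $(X,\xi)$ alone.
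\end{thm}

Theorem \ref{T:B} is new even for the manifolds with $b_2\ge2$ treated in \cite{MRS}. Its second statement is false in the presence of torsion. To prove it, we regard the sum as a function on the cube $\{\pm1\}^{b_2}$ and show, using $PU(2)$ monopoles, that it is a polynomial of degree at most two. We then apply this to the $p$-fold cyclic cover of $X$, for a large prime $p$. The deck group permutes the monomials of degree one and two freely, so the polynomial is constant modulo $p$ on the invariant vertices of the cube. Its values at these vertices are congruent to the sums for $X$. These sums are therefore congruent to each other modulo every large prime.

Several earlier works are close to ours. Lin, Ruberman and Saveliev \cite{LRS} extended $\lsw$ to spin rational homology $S^1\times S^3$. Fr{\o}yshov \cite{Fr} defined a Floer theoretic Lefschetz number for negative definite manifolds with $b_1=1$ that contain a non-separating rational homology sphere. Our proof of Theorem \ref{T:A} follows the plan of \cite{MRS}, though we obtain the spectral flow formula from the index theorem for Toeplitz operators. The term $\delta$ comes from applying Donaldson's theorem to finite covers, an idea used for $\pi_1=\Z$ by Friedl, Hambleton, Melvin and Teichner \cite{FHMT} and by Kawauchi \cite{K}.

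The $PU(2)$ monopole cobordism was proposed by Pidstrigach--Tyurin \cite{PT} and Okonek--Teleman \cite{OT}, and we rely on the analysis of Feehan--Leness \cite{FL}, Feehan \cite{Fe} and Teleman \cite{Te1}. Zentner \cite{Ze} used this cobordism on negative definite manifolds to prove that an instanton invariant vanishes. We work with a bundle of charge $1/4$, as Teleman \cite{Te2} did for instantons, in the tradition of Fintushel and Stern \cite{FS}. This is why no gluing theory is needed. The bound on the degree of the polynomial is an analogue for $b_2^+=0$ of the relations predicted by Mari\~no, Moore and Peradze \cite{MMP} and studied in \cite{FKLM}. Congruences for the usual Seiberg--Witten invariants under free $\Z/p$-actions are due to Ruan--Wang, Szymik and Nakamura; see \cite{N}. We do not consider here the conjectured relation of $\lsw$ to the Furuta--Ohta invariant, nor its dependence on $\xi$.

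The paper is organized as follows. Section \ref{S:cover} diagonalizes the intersection form of $\tilde X$ and defines $\delta$. Sections \ref{S:moduli} and \ref{S:correction} treat the monopole count and the correction term, and Section \ref{S:invariant} proves Theorem \ref{T:A}. The bound on the degree is established in Section \ref{S:pu2}, and Theorem \ref{T:B} is deduced from it in Section \ref{S:cyclic}. Section \ref{S:examples} contains examples.

\section{The infinite cyclic cover}\label{S:cover}

Throughout the paper, $X$ and $\xi$ are as in Theorem \ref{T:A}, and we write $n=b_2(X)$ and $b=b_1(X)$. Let $\tilde X$ be the infinite cyclic cover defined by $\xi$, let $t$ be its positive deck transformation, and let $X_p=\tilde X/t^p$. A \emph{unit vector} is a vector of square $-1$, and the word \emph{orthonormal} is used accordingly. By Donaldson's theorem \cite{D}, the intersection lattice of any closed smooth negative definite $4$-manifold has an orthonormal basis.

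\subsection{Finite covers}

\begin{lemma}\label{L:Xp}
Let $p$ be a prime not dividing $|\Tors H_1(X;\Z)|$. Then $X_p$ is negative definite, $b_2(X_p)=np$, and the homology of $X_p$ has no $p$-torsion.
\end{lemma}

\begin{proof}
We have $\dim H_2(X;\F_p)=n$. The module $\F_p[\Z/p]$ has a filtration whose quotients are $p$ copies of $\F_p$, so $\dim H_2(X_p;\F_p)\le np$. On the other hand, $\sign X_p=-np$. Hence $b_2^-(X_p)=b_2(X_p)=\dim H_2(X_p;\F_p)=np$.
\end{proof}

\subsection{Diagonalization}

Let $\Lambda$ be the quotient of $H_2(\tilde X;\Z)$ by the radical of the ordinary intersection form. Put
\[
V=\Lambda\otimes\Q,\qquad \Lambda^\sharp=\{v\in V\mid v\cdot\Lambda\subset\Z\}.
\]
These depend only on the oriented manifold $\tilde X$, and not on $t$. The projections of $x,y\in H_2(\tilde X;\Q)$ to $X_p$ have intersection number $\sum_k x\cdot t^{pk}y$. If $X_p$ is definite, the radical therefore projects to zero and we obtain a map $V\to H_2(X_p;\Q)$. This applies in particular to $X_1=X$.

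\begin{proposition}\label{P:basis}
There are $e_1,\dots,e_n\in\Lambda^\sharp$ such that $\mathcal E=\{t^ke_i\mid k\in\Z,\ 1\le i\le n\}$ is an orthonormal basis of $\Lambda^\sharp$. The $e_i$ project to an orthonormal basis of $H_2(X;\Z)/\Tors$. For all large primes $p$, the $t^ke_i$ with $0\le k<p$ project to an orthonormal basis of $H_2(X_p;\Z)/\Tors$.
\end{proposition}

\begin{proof}
\emph{Step 1: the form on $\Lambda^\sharp$ is unimodular.} Let $R=\Z[t^{\pm1}]$, and equip $H=H_2(\tilde X;\Z)$ with the Hermitian form $\langle x,y\rangle=\sum_k(x\cdot t^ky)\,t^k$. Its adjoint embeds $\Lambda$ in the module $H^*$ of conjugate linear maps $H\to R$. The localization of $R$ at a prime of height at most one is a principal ideal domain. Over it the adjoint is onto, by Poincar\'e duality and the universal coefficient theorem. So $H^*/\Lambda$ is supported at finitely many maximal ideals, and is a finite group, say of order $d$. It follows that $H^*=\Lambda^\sharp$. The dual of a finitely generated module over a regular ring of dimension two is projective, and finitely generated projective $R$-modules are free \cite[Chapter V]{Lam}. Thus $\Lambda^\sharp$ is free.

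For $v\in\Lambda^\sharp$, the map $\langle v,\cdot\rangle$ sends the finite module $\Lambda^\sharp/\Lambda$ to $(\Q/\Z)[t^{\pm1}]$, which has no non-zero finite submodules. Hence the form is $R$-valued on $\Lambda^\sharp$. It is unimodular because a functional on $\Lambda^\sharp$ is determined by its restriction to $\Lambda$. Fix an $R$-basis $v_i$ of $\Lambda^\sharp$, with Gram matrix $M(t)$.

\emph{Step 2: comparison with $X_p$.} Let $p$ be as in Lemma \ref{L:Xp}. The lattice $\Lambda^\sharp_p=\Lambda^\sharp/(t^p-1)\Lambda^\sharp$, with the form $\sum_kx\cdot t^{pk}y$, is unimodular over $\Z$. Therefore $V_p=\Lambda_p^\sharp\otimes\Q$ embeds isometrically in $H_2(X_p;\Q)$. By the Wang sequence, the cokernel is the kernel of $t^p-1$ on $H_1(\tilde X;\Q)$, whose dimension is bounded independently of $p$. Since $b_2(X_p)=np$, the module $\Lambda^\sharp$ has rank $n$ and $V_p=H_2(X_p;\Q)$.

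The matrix $M(z)$ is negative definite at the $p$-th roots of unity and invertible for all $z\ne0$. It is therefore negative definite on the whole unit circle. By Parseval's identity, $V$ is negative definite, and there is a constant $\kappa$, independent of $p$, such that the squares of the coordinates of any $v\in V_p$ in the basis $t^kv_i$ add up to at most $\kappa\,|v\cdot v|$.

Let $H_p=H_2(X_p;\Z)/\Tors$. We claim that $H_p=\Lambda^\sharp_p$ for large $p$. Both are unimodular lattices in $V_p$ containing the image $\Lambda_p$ of $\Lambda$. Hence they contain it with the same index, which is at most $d$. A unit vector $f\in H_p$ thus has at most $\kappa d^2$ non-zero coordinates. If $p>d$, then $\Z/p$ acts trivially on $H_p/\Lambda_p$, so $tf-f\in\Lambda_p^\sharp$. This says that, for each $i$, the coefficients of $v_i,tv_i,\dots,t^{p-1}v_i$ in $f$ are congruent modulo $\Z$. If also $p>\kappa d^2$, one of them is zero, so $f\in\Lambda^\sharp_p$. Unit vectors generate $H_p$ by Donaldson's theorem, and the claim follows.

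\emph{Step 3: lifting unit vectors.} Let $m$ bound the absolute values of the exponents in $M(t)$. The support in $\Z/p$ of a unit vector $f\in\Lambda_p^\sharp$ cannot be divided into two non-empty sets at distance greater than $m$, since $f$ is not an orthogonal sum of two non-zero lattice vectors. So it lies in an arc of length at most $m\kappa d^2$. For large $p$, it follows that $f$ lifts to a unit vector of $\Lambda^\sharp$.

The $np$ pairs $\pm f$ form at least $n$ orbits under $\Z/p$. Lift representatives of $n$ different orbits to $e_1,\dots,e_n$. The unit vectors $t^ke_i$ are distinct up to sign, so they are orthogonal, the lattice being integral and definite. They span a unimodular $R$-submodule of rank $n$, which must be all of $\Lambda^\sharp$.

The assertion about $X_p$ now follows from $H_p=\Lambda^\sharp_p$. The images of the $e_i$ in $H_2(X;\Q)$ are orthonormal, and they are integral because the projection factors through $X_p$.
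\end{proof}

The basis $\mathcal E$ is unique up to signs. For a \spinc{} structure $\s$, let $c:V\to\Q$ be the pull-back of $c_1(\s)$. The integers $x_i=c(e_i)=c(t^ke_i)$ are odd, and $\s$ is sharp if and only if they all equal $\pm1$. The vector $x=(x_1,\dots,x_n)$ identifies the sharp structures modulo $\Tors H^2(X;\Z)$ with the cube $\{\pm1\}^n$.

\subsection{The defect of a cross-section}

A \emph{cross-section} is a closed connected oriented hypersurface $Y\subset X$ dual to $\xi$. Classes in $H_2(Y;\Q)$ have square zero in $X$ and so vanish there. Hence every class in $H^2(X;\Z)$ restricts to a torsion class on $Y$. In particular, $c_1^2\in\Q$ is defined for a compact \spinc{} manifold whose boundary consists of cross-sections with their induced \spinc{} structures, and it is additive under gluing.

A lift of $Y$ divides $\tilde X$ into two halves $\tilde X_\pm$, with $t\tilde X_+\subset\tilde X_+$. Write $V(U)$ for the image in $V$ of the rational homology of $U\subset\tilde X$. If $U$ is the compact region between two lifted cross-sections, then $\dim V(U)=-\sign U$, because $V$ is negative definite. If a third cross-section divides $U$ into $U_1$ and $U_2$, then $V(U_1)$ is orthogonal to $V(U_2)$, and Novikov additivity gives $V(U)=V(U_1)\oplus V(U_2)$. Exhausting $\tilde X$ by such regions, we obtain an orthogonal splitting
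\[
V=V(\tilde X_-)\oplus V(\tilde X_+),\qquad v=v_-+v_+.
\]
For a sharp $\s$, define the \emph{defect}
\begin{equation}\label{E:delta}
\delta(Y,\s)=\sum_{e\ne e'}c(e)\,c(e')\;e_+\cdot e'_+,
\end{equation}
where the sum is over ordered pairs of distinct elements of $\mathcal E$. All but finitely many $e$ lie in one of the two summands of $V$, and these contribute nothing, so the sum is finite. It does not depend on the signs of the basis vectors. It does not depend on the lift of $Y$ either, since $c$ is $t$-invariant.

\begin{lemma}\label{L:delta}
\textup{(a)} Let $Y'$ be another cross-section, lifted to the interior of $\tilde X_+$, and let $U$ be the region between $Y$ and $Y'$. Then
\[
\delta(Y,\s)-\delta(Y',\s)=c_1(\s|_U)^2-\sign U.
\]
\textup{(b)} If $n\le1$, or if $Y$ is an integral homology sphere, then $\delta(Y,\s)=0$.
\end{lemma}

\begin{proof}
(a) Let $e_U$ be the orthogonal projection of $e$ to $V(U)$, and let $u=\sum_ec(e)\,e_U$. Since $V(\tilde X_+)=V(U)\oplus V(\tilde X'_+)$, the left hand side equals
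\[
\sum_{e\ne e'}c(e)\,c(e')\;e_U\cdot e'_U=u\cdot u-\sum_ee_U\cdot e_U.
\]
We have $u\cdot y=-c(y)$ for all $y\in V(U)$, so $u\cdot u=c_1(\s|_U)^2$. The sum $\sum_e e_U\cdot e_U$ is minus the trace of the projection, that is, $-\dim V(U)=\sign U$.

(b) It suffices to show that each $e$ lies in $V(\tilde X_-)$ or in $V(\tilde X_+)$. Suppose that $n=1$, and let $W$ be the region between $Y$ and $tY$. Then $\sign W=\sign X=-1$, so $V(W)$ is spanned by one vector $f(t)e_1$. Its translates span $V=\Q[t^{\pm1}]\,e_1$, so $f$ is a monomial. If $Y$ is an integral homology sphere, then $\Lambda$ splits along $Y$, and hence so does $\Lambda^\sharp$. A unit vector must lie in one of the summands.
\end{proof}

\section{Seiberg--Witten moduli spaces}\label{S:moduli}

We use the blown-up equations of \cite{KM} and \cite{MRS}, with a larger supply of perturbations. The additional ones will arise in Section \ref{S:pu2}.

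\subsection{Degrees}

All of our counts are degrees in the following standard sense; see for instance \cite{CMS}. Let $f$ be a smooth Fredholm section of a Hilbert bundle over a Hilbert manifold, with compact zero set and oriented determinant line. One can make $f$ transverse, keeping its zero set compact, by adding a small linear combination of finitely many sections supported near that set. No change is needed over a closed set where $f$ is already transverse. If the index is zero, the resulting signed number of zeros is the \emph{degree} $\deg f$. It is invariant under oriented cobordisms with compact zero set.

\subsection{Definition}\label{S:def}

Fix a sharp $\s$. Let $\A$ be the space of \spinc{} connections of class $L^2_k$, $k\ge4$, and let $\G$ be the gauge group. We write $F_A$ for half the curvature of the determinant connection. The Picard torus $T=H^1(X;\R)/H^1(X;\Z)$ acts on $\A/\G$ by $A\mapsto A+2\pi i\alpha$, and contains the circle $T_\xi=\R\xi/\Z\xi$.

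A \emph{constraint} is a smooth $T$-equivariant map $h:\A/\G\to T/T_\xi$. For example, the \emph{harmonic constraint} centered at $A_0$ sends $A_0+2\pi i\alpha$ to the harmonic part of $\alpha$. Any two constraints are homotopic, because $\A/\G$ is the product of $T$ with a Hilbert space. A constraint is a submersion, so $\A^h=\{A\mid h(A)=0\}$ is a submanifold of codimension $b-1$. If $b=1$, it is all of $\A$.

A \emph{parameter} is a tuple $\fp=(g,\omega,\tau,\vartheta,h)$. Here $g$ is a metric with a compatible Clifford multiplication, $\omega$ is an imaginary self-dual form, $\tau$ is an automorphism of $\Lambda^+T^*X$ uniformly close to the identity, $\vartheta$ is a complex $1$-form, and $h$ is a constraint. Any two parameters can be joined by a smooth path. Let $\B$ be the Hilbert manifold of gauge equivalence classes of pairs $(A,\phi)$, where $A\in\A^h$ and $\phi$ is a positive spinor with $\|\phi\|_{L^2}=1$. The moduli space $\M(X,\s,\fp)\subset[0,\infty)\times\B$ is the set of solutions $(s,A,\phi)$ of
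\begin{equation}\label{E:sw}
F_A^+-\omega=s^2\,\tau\,q(\phi),\qquad (D_A^++\vartheta)\,\phi=0,
\end{equation}
where $q(\phi)$ is the self-dual form corresponding to $(\phi\otimes\phi^*)_0$.

This space is compact, and so is the union of such spaces along a path of parameters. Indeed, the Weitzenb\"ock formula gives, for $\psi=s\phi$,
\[
\Delta|\psi|^2+2|\nabla_A\psi|^2\le c_0|\psi|^2+c_0|\psi|\,|\nabla_A\psi|-c_0^{-1}|\psi|^4
\]
with a constant $c_0>0$. This bounds $|\psi|$, and the usual bootstrapping bounds $A$ modulo gauge. Elliptic estimates then apply to $\phi$.

For fixed $s$, the equations define a Fredholm section over $\B$ of index $-1$. Up to a compact operator, its linearization is a direct sum. One summand is $d^+$ on the tangent space of $\A^h/\G$, which is onto with kernel $i\R\,\xi$. The other is the Dirac operator on $\phi^\perp$, which is complex linear of complex index $-1$. We orient the first by $i\varepsilon\xi$ and the second by its complex structure. Here $\varepsilon=\pm1$ is a universal sign, to be fixed in Theorem \ref{T:sf}. When a real variable such as $s$ is adjoined, it is placed first.

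\subsection{The reducibles}

The classes in $\A^h/\G$ with $F_A^+=\omega$ form a single orbit $C(\fp)$ of the circle $T_\xi$. Call $\fp$ \emph{admissible} if $D_A^++\vartheta$ is invertible for all $[A]\in C(\fp)$. This is an open condition. Since $\s$ is sharp, these operators have index zero, so it means that \eqref{E:sw} has no solutions with $s=0$. For admissible $\fp$, let $\#\M(X,\s,\fp)$ be the degree of the section \eqref{E:sw} over $(0,\infty)\times\B$.

\begin{lemma}\label{L:generic}
Any parameter can be made admissible by adding to $\vartheta$ an arbitrarily small real $1$-form.
\end{lemma}

\begin{proof}
Consider the equation $(D_A^++\vartheta+\eta)\phi=0$ for $[A,\phi]\in\B$ with $[A]\in C(\fp)$, and for a real $1$-form $\eta$ of class $C^r$. Suppose that $\psi$ is orthogonal to the image of the linearization at a solution. Then $\psi$ solves the adjoint Dirac equation. Where $\phi\ne0$, the spinors $\dot\eta\cdot\phi$ with $\dot\eta$ real fill the fiber of $S^-$, so $\psi$ vanishes there. By unique continuation, $\psi=0$. For fixed $\eta$ the index is $-1$, so the Sard--Smale theorem shows that there are no solutions for generic $\eta$. By openness, $\eta$ may be taken smooth.
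\end{proof}

Now let $\fp_r$, $r\in[0,1]$, be a path of parameters, and let $B_r$ be a path of unitary connections in a Hermitian vector bundle $F$ over $X$. Assume that for $r=0,1$ the twisted operators $D^+_{A\otimes B_r}+\vartheta_r$ are invertible for all $[A]\in C(\fp_r)$. Consider the equations
\begin{equation}\label{E:linear}
F_A^+=\omega_r,\qquad(D^+_{A\otimes B_r}+\vartheta_r)\,\phi=0
\end{equation}
for $r\in[0,1]$, $A\in\A^{h_r}$, and a section $\phi$ of $S^+\otimes F$ of unit $L^2$ norm, modulo $\G$. They define a section of index zero with compact zero set, oriented as above. We call \emph{minus} its degree the \emph{spectral flow} $\SF$ of the path.

Suppose that $F$ is the trivial line bundle with the trivial connection. Then \eqref{E:linear} is the restriction to $s=0$ of the equations \eqref{E:sw} in the variables $(r,s,A,\phi)$. The total degree over the oriented boundary of the strip $[0,1]\times[0,\infty)$ is zero, which gives
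\begin{equation}\label{E:wall}
\#\M(X,\s,\fp_1)-\#\M(X,\s,\fp_0)=\SF.
\end{equation}

\section{The correction term}\label{S:correction}

\subsection{Definition of the correction term}

Let $\fp$ be admissible and let $[A]\in C(\fp)$. Choose a cross-section $Y$ and a compact \spinc{} manifold $(Z,\s_Z)$ with boundary $(Y,\s|_Y)$. Let
\[
Z_+=Z\cup\tilde X_+=Z\cup W_0\cup W_1\cup\cdots,
\]
where $W_k=t^kW$ and $W$ is $X$ cut open along $Y$. Lift $g$, $A$ and $\vartheta$ to $\tilde X_+$ and extend them over $Z$. This yields an operator $D^+(Z_+)=D_A^++\vartheta$ from $L^2_1$ to $L^2$.

For $|z|=1$, let $D_z$ be the lift of $D_A^++\vartheta$ to $\tilde X$, acting on sections with $u(tx)=z\,u(x)$. Up to gauge equivalence, these are the operators parametrized by $C(\fp)$. They are invertible, so $D^+(Z_+)$ is Fredholm by Taubes' criterion \cite[Lemma 4.3]{T}; see also \cite[Theorem 3.1]{MRS}. By continuity, its index does not depend on $[A]\in C(\fp)$. Define $w(X,\s,\fp)$ by \eqref{E:w}.

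\begin{proposition}\label{P:w}
The number $w(X,\s,\fp)$ does not depend on $Y$, on $(Z,\s_Z)$, or on the extensions over $Z$.
\end{proposition}

\begin{proof}
Fix $Y$ and consider two fillings $Z$ and $Z'$. By excision \cite[Section 5.3]{MRS}, the difference $\ind D^+(Z'_+)-\ind D^+(Z_+)$ is the index of the Dirac operator on the closed manifold $Z'\cup-Z$. This index is $(c_1^2-\sign)/8$, and it cancels the change in the second term of \eqref{E:w}.

Given a second cross-section $Y'$, let $U$ be as in Lemma \ref{L:delta}(a), and use the filling $Z'=Z\cup U$. Then $Z'_+=Z_+$, so the index is unchanged. By that lemma, the second term is unchanged as well.
\end{proof}

\subsection{The spectral flow formula}

The next theorem is a version of the spectral flow formula of \cite[Section 7]{MRS} that allows twisting by a vector bundle and requires no genericity of the path.

\begin{theorem}\label{T:sf}
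There is a choice of the universal sign $\varepsilon$ for which the following holds. Let $(\fp_r,B_r)$ be any path as in \eqref{E:linear}, suppose that $F|_Y$ is extended over $Z$, and let $D^+_r(Z_+)$ be the associated twisted operators. Then
\[
\ind_\C D_1^+(Z_+)-\ind_\C D_0^+(Z_+)=\SF.
\]
\end{theorem}

\begin{proof}
Choose a path $A_r$ with $[A_r]\in C(\fp_r)$, and identify the spinor bundles along the path. We obtain operators $D_{r,z}$ of index zero, parametrized by the annulus $[0,1]\times S^1$. Regard them as acting on sections over $W$.

By compactness, there is an injective linear map $I$ from some $\C^N$ to the smooth sections supported in the interior of $W$, whose image is transverse to the image of every $D_{r,z}$. The spaces $\mathcal K_{r,z}=D_{r,z}^{-1}(\im I)$ form a complex vector bundle of rank $N$ over the annulus, which is trivial. So there is a continuous family of linear maps $Q_{r,z}:L^2(W)\to\C^N$ restricting to isomorphisms on $\mathcal K_{r,z}$. After an approximation, we may assume that $Q_{r,z}=\sum_jz^jQ_{r,j}$ is a Laurent polynomial in $z$. The operators
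\[
\begin{pmatrix}D_{r,z}&I\\ Q_{r,z}&0\end{pmatrix}
\]
are injective and of index zero, hence invertible. Define $N\times N$ matrices
\[
m_{r,z}=I^{-1}D_{r,z}\,(Q_{r,z}|_{\mathcal K_{r,z}})^{-1}.
\]
For $r=0,1$ these are invertible, and $m_{r,z}^{-1}=Q_{r,z}D_{r,z}^{-1}I$. We will show that each side of the formula equals $\wind(\det m_1)-\wind(\det m_0)$, up to a sign that depends only on conventions.

Consider first $\SF$. The first equation in \eqref{E:linear} cuts out the annulus transversely. The second, taken modulo $\im I$, cuts out the projective bundle $\mathbb P(\mathcal K)$ transversely. What remains is the equation $m_{r,z}v=0$ for $[v]\in\C P^{N-1}$. After a small perturbation of $m$, its zeros correspond, with signs, to the zeros of $\det m$ on the annulus. Their number is the difference of the winding numbers on the two boundary circles.

Next consider the indices. The matrices of operators above are the Fourier transform of a periodic operator
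\[
\mathcal D_r:L^2_1(\tilde X)\oplus\ell^2(\Z;\C^N)\to L^2(\tilde X)\oplus\ell^2(\Z;\C^N),
\]
which is therefore invertible. Its off-diagonal entries send $(v_k)$ to the section equal to $Iv_k$ on $W_k$, and $u$ to the sequence with $k$-th term $\sum_jQ_{r,j}(u|_{W_{k+j}})$. Discarding all terms in which $k$ or $k+j$ is negative, we obtain an operator
\[
\mathcal D_r^+=\begin{pmatrix}D_r^+(Z_+)&I_+\\ Q_+&0\end{pmatrix}
\quad\text{on}\quad L^2_1(Z_+)\oplus\ell^2(\Z_{\ge0};\C^N).
\]
It agrees with $\mathcal D_r$ far out on the end, and it has compact commutators with cut-off functions that are eventually constant. Patching $\mathcal D_r^{-1}$ with an interior parametrix shows that $\mathcal D^+_r$ is Fredholm for every $r$. Its index is thus independent of $r$.

For $r=0,1$, let $P$ be the parametrix of $D_r^+(Z_+)$ obtained in the same way from the inverse of the Dirac operator on $\tilde X$. Row and column operations modulo compact operators give
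\[
\ind\mathcal D_r^+=\ind D_r^+(Z_+)+\ind(Q_+PI_+).
\]
Up to an operator of finite rank, $Q_+PI_+$ is the Toeplitz operator with symbol $m_{r,z}^{-1}$. The index of a Toeplitz operator with continuous invertible symbol is, up to a fixed sign, the winding number of the determinant of the symbol \cite{GK}. This proves the claim. Reversing $\varepsilon$ reverses $\SF$, so one choice makes the two sides equal.
\end{proof}

We fix this choice of $\varepsilon$. It gives the orientation used in \cite{MRS}, since there too the monopole count and the index jump with the same sign \cite[Section 8.2]{MRS}.

\section{The invariant}\label{S:invariant}

In this section we prove Theorem \ref{T:A}.

\subsection{Independence of the parameter}

Join two admissible parameters by a path. By \eqref{E:wall} and Theorem \ref{T:sf}, both $\#\M$ and $w$ change by $\SF$. Together with Proposition \ref{P:w}, this shows that $\lsw(X,\xi,\s)$ is well defined. For the manifolds of \cite{MRS}, the regular pairs of that paper give admissible parameters with $\tau=1$ and $\vartheta=0$, and $\delta(Y,\s)=0$ by Lemma \ref{L:delta}(b). So the two invariants agree.

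\subsection{Relation with the Rohlin invariant}

Suppose that $\s$ is spin, and let $A_0$ be the spin connection. Then $n=0$ by Donaldson's theorem, so $\delta=0$. Take $\omega=0$, $\tau=1$, and the harmonic constraint centered at $A_0$. By Lemma \ref{L:generic}, there is a \emph{real} $\vartheta$ making this parameter admissible.

Clifford multiplication by $\vartheta$ commutes with the quaternionic structure $j$. Hence $(A_0+a,\phi)\mapsto(A_0-a,j\phi)$ is a symmetry of the equations \eqref{E:sw} and of $\A^h$. It induces an involution of $\B$, which is free because $j\phi$ is pointwise orthogonal to $\phi$. Perturbing the section on the quotient shows that $\#\M$ is even.

We have $[A_0]\in C(\fp)$. If $Z$ is spin and $\vartheta$ is extended as a real form, then $D^+_{A_0}+\vartheta$ is quaternionic linear on $Z_+$, so its complex index is even. Therefore $\lsw\equiv-w\equiv-\sign(Z)/8\pmod{2\Z}$. This completes the proof of Theorem \ref{T:A}.

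\section{$PU(2)$ monopoles}\label{S:pu2}

For $x\in\{\pm1\}^n$, let $\bar\lambda_X(x)$ be the sum of $\lsw(X,\xi,\s)$ over the sharp structures with $c(e_i)=x_i$ for all $i$. This is the sum appearing in Theorem \ref{T:B}. Like any function on the cube, $\bar\lambda_X$ is given by a unique multilinear polynomial. The goal of this section is the following result.

\begin{theorem}\label{T:quadratic}
The polynomial $\bar\lambda_X$ has degree at most two.
\end{theorem}

We must show that its third differences vanish. Fix a sharp $\s$ and three distinct indices, say $1,2,3$. Choose line bundles $L_1,L_2,L_3$ such that tensoring $\s$ with $L_i$ reverses $x_i$ and preserves the other coordinates. Their Chern classes are orthonormal. Fix connections on the $L_i$ and on the determinant of $\s$.

\subsection{The equations}

Let $E=\C\oplus L_1$, so that $p_1(\su(E))=-1$. Let $\A_E$ be the space of unitary connections on $E$ inducing the fixed connection on $\det E$, and let $\G_E$ be the group of gauge transformations of determinant one.

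Let $\mathcal R$ be the set of isomorphism classes of line bundles $K$ such that $E\cong K\oplus K'$, where $K'=L_1\otimes K^{-1}$. The condition is $c_1(K)\cdot c_1(K')=0$. As $c_1(L_1)$ is a unit vector, it holds exactly when $K$ or $K'$ is torsion. Put $o(K)=1$ if $K$ is torsion, and $o(K)=-1$ if $K'$ is torsion. Note that
\begin{equation}\label{E:osum}
\sum_{K\in\mathcal R}o(K)=0.
\end{equation}

We need a non-abelian version of a constraint; it is vacuous when $b=1$. Choose disjoint embedded loops $\gamma_1,\dots,\gamma_{b-1}$ representing a basis of $\ker\xi\subset H_1(X;\Z)/\Tors$. Choose small balls $O_i$ around their base points $y_i$, so that the compact sets $\Gamma_i=\gamma_i\cup\bar O_i$ are disjoint. Let $\gamma_{i1},\gamma_{i2},\dots$ be a $C^1$-dense sequence of loops in $O_i$ based at $y_i$. We normalize holonomies to lie in $SU(E_{y_i})$ by dividing by fixed square roots of their determinants. Set
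\[
h_i(A)=\hol_{\gamma_i}(A)\,\exp\Big(\sum_ja_{ij}\,\hol_{\gamma_{ij}}(A)_0\Big),
\]
where the subscript $0$ denotes the traceless part, and the real coefficients $a=(a_{ij})$ are small in the norm $\sum|a_{ij}|\exp(\operatorname{length}\gamma_{ij})$. The map $h_i$ is smooth and gauge equivariant, and depends only on $A|_{\Gamma_i}$. Varying $A$ along $\gamma_i\setminus\bar O_i$ shows that $(h_1,\dots,h_{b-1})$ is a submersion. Let $\A_E^h$ be the submanifold on which all $h_i=1$.

Let $F$ be a Hermitian bundle with connection $B$, isomorphic as a bundle to a direct sum of some of the four line bundles
\begin{equation}\label{E:four}
\C,\qquad L_2,\qquad L_3,\qquad L_2\otimes L_3.
\end{equation}
The Dirac operator on $S^+\otimes K\otimes F$ has index zero for each $K\in\mathcal R$, and hence so does the one on $S^+\otimes E\otimes F$. Let $\B_E$ be the space of pairs $(A,\Phi)$, with $A\in\A_E^h$ and $\Phi$ a section of $S^+\otimes E\otimes F$ of unit $L^2$ norm, modulo $\G_E$ and multiplication of $\Phi$ by unit scalars. Consider the equations
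\begin{equation}\label{E:pu2}
(F_A^+)_0=s^2\,\tau\,q_E(\Phi),\qquad(D^+_{A\otimes B}+\vartheta)\,\Phi=0.
\end{equation}
Here $q_E(\Phi)$ is the $\su(E)$-valued self-dual form corresponding to the part of $\Phi\otimes\Phi^*$ that is traceless on both $S^+$ and $E$. We allow $s\ne0$ only when $F$ is one of the bundles \eqref{E:four} with its fixed connection. In that case \eqref{E:pu2} says that $(A,s\Phi)$ is a $PU(2)$ monopole for the \spinc{} structure $\s\otimes F$. For fixed $s$, the index of \eqref{E:pu2} on $\B_E$ is
\[
\big(2-3(1-b)\big)-3(b-1)-2=0.
\]
The three terms come from the anti-self-duality equation, the constraints, and the projectivized Dirac equation.

A point of $\B_E$ has stabilizer $\pm1$ in $\G_E$ unless it is \emph{abelian}. This means that $A$ preserves a splitting $E=K\oplus K'$ and that $\Phi$ is a section of $S^+\otimes K\otimes F$. The stabilizer is then a circle. The abelian points form one component $\B_K$ for each $K\in\mathcal R$. Along $\B_K$ the $h_i$ are diagonal. Their first entries define a constraint for $\s\otimes K$, since twisting by a flat line bundle does not alter the holonomy around the loops $\gamma_{ij}$.

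We thus obtain a parameter for $\s\otimes K$, whose form $\omega$ is determined by the curvatures of the fixed connections. When $s=0$, the equations \eqref{E:pu2} restrict on $\B_K$ to the equations \eqref{E:linear} for this parameter. When $F$ is one of the bundles \eqref{E:four}, tensoring with its connection gives a parameter $\fp_{K,F}$ for $\s\otimes K\otimes F$. The equations \eqref{E:pu2} then restrict on $\B_K$ to the equations \eqref{E:sw} for $\fp_{K,F}$, after a constant rescaling of $s$.

\subsection{Compactness}

Let $E_\ell$ be the bundle with the same determinant as $E$ and with $c_2(E_\ell)=-\ell$. We use three facts about $PU(2)$ monopoles $(A,\Psi)$ for a \spinc{} structure $\ft$, with $\tau$ close to the identity. They involve no constraints and no hypothesis on $b_2^+$.

\begin{enumerate}
\item[(i)] Every sequence of monopoles on $E$ has a subsequence that either converges modulo $\G_E$, or converges modulo bundle isomorphisms, away from at most $\ell$ points, to a monopole on $E_\ell$ for some $\ell\ge1$. See \cite[Theorem 1.1]{FL} and \cite[Theorem 1.1]{Fe}.
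\item[(ii)] For $(g,\tau,\vartheta)$ outside a set of the first category, and for every $\ell$, the monopoles on $E_\ell$ with $A$ irreducible and $\Psi\neq0$, modulo gauge and unit scalars, form a smooth manifold of dimension
\[
-\tfrac32\,p_1(\su(E_\ell))-\tfrac32\big(\chi(X)+\sign X\big)+\tfrac12\big((c_1(\ft)+c_1(E))^2-\sign X\big)-1.
\]
Here the Clifford multiplication varies along with $g$. See \cite[Theorem 1.3]{Fe}, and also \cite[Theorem 3.19]{Te1}.
\item[(iii)] If $\Psi\ne0$ and $A$ is reducible on a non-empty open set, then $A$ is reducible on $X$. See \cite[Section 5]{FL}.
\end{enumerate}

\begin{proposition}\label{P:compact}
One can choose $(g,\tau,\vartheta)$ and $a$ so that, for each bundle $F$ in \eqref{E:four}, the parameters $\fp_{K,F}$ are admissible for all $K\in\mathcal R$, and the solutions of \eqref{E:pu2} form a compact subset of $[0,\infty)\times\B_E$.
\end{proposition}

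\begin{proof}
Start with $\tau=1$ and $a=0$. Use Lemma \ref{L:generic} repeatedly to choose $\vartheta$ making the finitely many $\fp_{K,F}$ admissible. They remain admissible under small changes. Change $(g,\tau,\vartheta)$ slightly so that (ii) holds for the four structures $\ft=\s\otimes F$.

For $\ell\ge1$ we have $p_1(\su(E_\ell))=4\ell-1>0$. Hence $\su(E_\ell)$ carries no anti-self-dual connection. Nor does $E_\ell$ split, since $p_1$ would then be the square of a class in $H^2(X;\Z)$. So every monopole on $E_\ell$ has $\Psi\ne0$ and $A$ irreducible. Since $(c_1(\ft)+c_1(E))^2=1-n$, these monopoles form a manifold $\mathcal N_\ell$ of dimension $3b-2-6\ell$.

By (iii), a connection occurring in $\mathcal N_\ell$ is irreducible on each ball $O_i$, so the elements $\hol_{\gamma_{ij}}(A)_0$ span $\su(E_{y_i})$. Thus $h_i(A)$ is a submersion as a function of the coefficients $a_{ij}$. By the Sard--Smale theorem, for generic small $a$, any $k$ of the conditions $h_i=1$ cut out a submanifold of codimension $3k$ in $\mathcal N_\ell$. We choose $a$ so that this holds for all $\ell\ge1$ and all four bundles $F$.

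Suppose that a sequence of solutions $(A,s\Phi)$ bubbles, with limit in $\mathcal N_\ell$. At most $\ell$ of the disjoint sets $\Gamma_i$ contain a bubble point, so the limit satisfies at least $b-1-\ell$ of the conditions $h_i=1$. It then lies in a manifold of dimension at most
\[
3b-2-6\ell-3(b-1-\ell)=1-3\ell<0,
\]
which is impossible. So the pairs $(A,s\Phi)$ have a convergent subsequence modulo gauge. Elliptic estimates for the Dirac equation give the same for the unit spinors $\Phi$.
\end{proof}

Fix these choices for the rest of the section. The solutions with $s=0$ form a compact set for every $F$ and every path of connections $B_r$, because anti-self-dual connections of charge $1/4$ cannot bubble.

\subsection{The cobordism}

The linearization of \eqref{E:pu2}, with gauge fixing, is a compact perturbation of the sum of a complex linear operator and the restriction of $d_A^*\oplus d_A^+$ to the tangent space of $\A^h_E$. The normal bundle of $\A_E^h$ is a sum of the canonically oriented spaces $\su(E_{y_i})$. It is therefore enough to orient the determinant line of $d_A^*\oplus d_A^+$ over $\A_E$.

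Donaldson \cite[Section 3]{D} showed that the orientations of this line are gauge invariant. A splitting $E=K\oplus K'$ singles out one of them, namely the product of a fixed orientation of the abelian part with the complex orientation of the part with values in $\Hom(K,K')$. He also showed that the orientations given by $K_1$ and $K_2$ differ by $(-1)^{(c_1(K_1)-c_1(K_2))^2}$. In our case this sign is $o(K_1)\,o(K_2)$.

\begin{lemma}\label{L:cobordism}
One of the two orientations has the following property. Let $f_r$, $r\in[0,1]$, be the sections \eqref{E:pu2} along a path $(s_r,B_r)$. Assume that the total zero set is compact and that $f_0$ and $f_1$ have no abelian zeros. Let $f^K$ be the abelian section induced over $[0,1]\times\B_K$, oriented as in Section \ref{S:def}. Then
\[
\deg f_1-\deg f_0=\sum_{K\in\mathcal R}o(K)\deg f^K.
\]
\end{lemma}

\begin{proof}
By the slice theorem, a neighborhood of an abelian point in $[0,1]\times\B_E$ is the quotient of a ball in a Hilbert space $H_0\oplus H_1$ by the stabilizer modulo $\pm1$. This circle acts trivially on $H_0$, which is a chart for $[0,1]\times\B_K$. The space $H_1$ consists of variations of $A$ with values in $\Hom(K,K')$ and of variations of the line $\C\Phi$ toward $K'$. It is a complex Hilbert space, on which the circle acts with weight one. The section is an equivariant map to a space $H_0'\oplus H_1'$ of the same kind. At an abelian zero, its derivative is the sum of the derivative of $f^K$, of index zero, and a complex linear map $H_1\to H_1'$. The quotient has expected dimension one, so the latter map has complex index one.

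We perturb in three steps. First add $H_0'$-valued invariant bump functions to make each $f^K$ transverse. Next, at each of the finitely many abelian zeros, add a cut-off complex linear map $H_1\to H_1'$ of finite rank to make the derivative onto. By the equivariant implicit function theorem, the zero set near such a point is now $\C/S^1=[0,\infty)$. Finally, perturb away from the abelian points. The zero set becomes a compact oriented $1$-manifold, whose boundary consists of the zeros of $f_0$, of $f_1$, and of the $f^K$.

At a zero of $f^K$, the deformation operator has kernel $\C$, and its cokernel is the Lie algebra of the stabilizer. If we use the orientation given by the splitting $K\oplus K'$, the boundary sign is therefore the sign of the zero of $f^K$, times a constant depending only on conventions. This constant is independent of $K$, of $F$ and of the path. For a fixed global orientation, Donaldson's formula introduces the factor $o(K)$, up to an overall sign. We choose the orientation so as to absorb the overall sign.
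\end{proof}

When \eqref{E:pu2} has no abelian solution with $s=0$, write $J(F,B)$ for its degree at $s=0$. This is a count of the instantons that carry a harmonic spinor.

\begin{lemma}\label{L:additive}
If $J(F',B')$ and $J(F'',B'')$ are defined, then
\[
J(F'\oplus F'',B'\oplus B'')=J(F',B')+J(F'',B'').
\]
\end{lemma}

\begin{proof}
If $A$ were reducible in a solution, a component of $\Phi$ would give an abelian solution for $F'$ or $F''$. So the connections that occur form a compact set of irreducible points of $\A_E^h/\G_E$. Perturb the first equation near this set, by a term depending only on $A$, so that it cuts out an oriented surface there. Then perturb the two families of Dirac operators, by complex linear operators of finite rank, so that both sections have transverse zeros, lying over disjoint finite subsets of the surface. The zeros for the direct sum are the union of these zeros. At each of them, the linearization acquires an extra block that is complex linear and invertible. So the zero remains transverse and keeps its sign.
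\end{proof}

\subsection{Proof of Theorem \ref{T:quadratic}}

For a function $u$ of a \spinc{} structure, write
\[
\Delta u(\ft)=u(\ft\otimes L_2)+u(\ft\otimes L_3)-u(\ft)-u(\ft\otimes L_2\otimes L_3).
\]
We apply this with $\ft=\s\otimes K$ to the functions $\#\M$, $w$ and $\lsw$, using the parameters $\fp_{K,F}$. Up to sign, the third difference of $\bar\lambda_X$ is
\[
\sum_{K\in\mathcal R} o(K)\,\Delta\lsw(\s\otimes K).
\]

Let $F$ be one of the bundles \eqref{E:four}. Apply Lemma \ref{L:cobordism} with $s$ increasing from $0$ to a value beyond all solutions, which exists by Proposition \ref{P:compact}. We obtain
\begin{equation}\label{E:J}
-J(F)=\sum_{K\in\mathcal R}o(K)\;\#\M(X,\s\otimes K\otimes F,\fp_{K,F}).
\end{equation}

The bundles $F_0=\C\oplus(L_2\otimes L_3)$ and $F_1=L_2\oplus L_3$ have the same determinant, and both have $c_2=0$. So there is a unitary isomorphism $\psi:F_0\to F_1$. Composing with an automorphism of the summand $\C$, we may assume that $\det\psi=1$. Let $B_r$ be a path of connections on $F_0$, from the direct sum connection to the pull-back of the direct sum connection on $F_1$. Let $\SF_K$ be its spectral flow for $\s\otimes K$. Lemma \ref{L:cobordism}, applied with $s=0$, gives
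\[
J(F_0,B_1)-J(F_0,B_0)=-\sum_Ko(K)\,\SF_K.
\]
Combining this with Lemma \ref{L:additive} and \eqref{E:J}, we find that
\begin{equation}\label{E:count}
\sum_Ko(K)\;\Delta\#\M(\s\otimes K)=\sum_Ko(K)\,\SF_K.
\end{equation}

We claim that
\begin{equation}\label{E:corr}
\Delta w(\s\otimes K)-\SF_K\quad\text{is independent of }K.
\end{equation}
Build $Z$ from a $4$-ball and $2$-handles, so that all line bundles and \spinc{} structures on $Y$ extend over $Z$. Fix extensions of $L_2$ and $L_3$, and hence of $F_0$ and $F_1$. Extend each $\ft=\s\otimes K$ as well. Consider three twisted operators on $Z_+$: the ones given by the direct sum connections on $F_0$ and on $F_1$, with indices $i_0$ and $i_1$, and the one given by $F_0$ with the connection $B_1$ on the end, with index $i'$. The index term of $\Delta w(\ft)$ is $i_1-i_0$, and Theorem \ref{T:sf} gives $i'-i_0=\SF_K$.

By excision, $i_1-i'$ is the index on the double of $Z$, with the doubled \spinc{} structure, twisted by $F_1\cup_\psi F_0$. Since $\det\psi=1$, the first Chern classes of this bundle and of the \spinc{} structure are both pulled back from $Z$ by the folding map. Their squares and their product therefore vanish, as does the signature. The index is thus $-c_2(F_1\cup_\psi F_0)$, which does not involve $K$.

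The remaining terms $c_1(\s_Z)^2$ and $\delta$ in \eqref{E:w} are quadratic forms in the first Chern class. Their second differences depend only on $L_2$, $L_3$ and the chosen extensions. This proves \eqref{E:corr}.

By \eqref{E:osum}, \eqref{E:count} and \eqref{E:corr}, we have $\sum_Ko(K)\,\Delta\lsw(\s\otimes K)=0$. This proves Theorem \ref{T:quadratic}. \qed

\section{Cyclic covers of prime order}\label{S:cyclic}

Let $p$ be an odd prime not dividing $|\Tors H_1(X;\Z)|$, and let $\pi:X_p\to X$ be the covering, with deck group $G=\Z/p$. We have $\pi^*\xi=p\,\xi_p$ for a primitive class $\xi_p$, whose infinite cyclic cover is again $\tilde X$. By Lemma \ref{L:Xp}, everything proved so far applies to $(X_p,\xi_p)$. Neither $X$ nor $X_p$ has $p$-torsion in its homology. The transfer therefore shows that $\pi^*$ is injective on $H^2(X;\Z)$, and that
\begin{equation}\label{E:transfer}
\pi^*\Tors H^2(X;\Z)=\big(\Tors H^2(X_p;\Z)\big)^G.
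\end{equation}

\subsection{A congruence}

\begin{theorem}\label{T:cong}
For every sharp $\s$ on $X$,
\[
\lsw(X_p,\xi_p,\pi^*\s)-\lsw(X,\xi,\s)\in p\,\Z.
\]
\end{theorem}

\begin{proof}
Choose an admissible $\fp$ whose constraint is harmonic, centered at some $A_0$. Let $\hat\fp$ be its lift, with the harmonic constraint centered at $\pi^*A_0$. The circle $C(\hat\fp)$ consists of the pull-backs of the points of $C(\fp)$. The Dirac operator of $\pi^*A$ is the direct sum of the operators of $A$ twisted by the characters of $G$, and these characters lie in $T_\xi$. So $\hat\fp$ is admissible.

The two correction terms are equal. Indeed, they can be computed from the same $Y$, the same $Z$ and the same operator on $Z_+$, and \eqref{E:delta} depends only on $(\tilde X,Y,c)$. It remains to compare the monopole counts.

The group $G$ acts on the configuration space $\hat\B$ of $X_p$, preserving the equations and the orientation. We claim that pull-back identifies $\B$ with the fixed set. A pair $(A,\phi)$ with $\phi\neq0$ has trivial stabilizer in the gauge group. If its class is fixed, the action of $G$ therefore has a unique lift to the spinor bundles that preserves it. The pair then descends, uniquely up to isomorphism, to a \spinc{} structure on $X$, which is $\s$ because $\pi^*$ is injective. The constraints also correspond. Namely, if $\alpha\in H^1(X;\R)$ and $\pi^*\alpha\in H^1(X_p;\Z)+\R\xi_p$, then $\alpha$ has integer periods on all loops that lift to $\tilde X$, so $\alpha\in H^1(X;\Z)+\R\xi$. The converse is clear.

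At a fixed solution, the linearization is the sum of the linearization on $X$ and a normal operator, acting between representations of $G$ without invariant vectors. The normal operator is an equivariant compact perturbation of the normal part of $d^+\oplus(D^+_{\pi^*A'}+\vartheta)$, for any $[A']\in C(\fp)$. This last operator is invertible: the kernel $i\R\,\xi_p$ of $d^+$ is $G$-invariant, and $\hat\fp$ is admissible. By the definition of the orientations, it has sign $+1$. Since $p$ is odd, there is an element of $\R[G]$ that acts as a complex structure on every real representation without invariant vectors. All equivariant normal operators are complex linear for it. Hence every invertible equivariant compact perturbation also has sign $+1$.

Now perturb equivariantly, in three steps as in Lemma \ref{L:cobordism}. First make the section transverse on the fixed set. Next make the normal operator invertible at each fixed zero; this is possible because it has index zero on each isotypic summand. Finally perturb on the quotient of the free part. The fixed zeros contribute $\#\M(X,\s,\fp)$, and the others come in orbits of $p$ points of equal sign.
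\end{proof}

\subsection{Proof of Theorem \ref{T:B}}

Fix a cross-section $Y$ of $X$. It lifts to a cross-section of every $X_p$. Let $\ft$ be any sharp structure on $X_p$. In formula \eqref{E:w} for $\ft$, the denominator of $c_1(\ft_Z)^2$ divides $|\Tors H_1(Y;\Z)|$. The defect is an integer combination of the finitely many non-zero numbers $e_+\cdot e_+'$ with $e\neq e'$, and these do not depend on $p$. So, for all large $p$, every $\lsw(X_p,\xi_p,\ft)$ lies in the ring $\Z_{(p)}$ of rationals with denominator prime to $p$.

By Proposition \ref{P:basis}, for large $p$ the function $\bar\lambda_{X_p}$ is a multilinear polynomial in the variables
\[
x_{i,k}=\langle c_1(\ft),t^ke_i\rangle,\qquad 1\le i\le n,\quad k\in\Z/p.
\]
Its coefficients lie in $\Z_{(p)}$, because its values do and $p$ is odd. It has degree at most two by Theorem \ref{T:quadratic}. It is invariant under $k\mapsto k+1$ by Theorem \ref{T:A}. Since $p$ is an odd prime, $G$ permutes the monomials of degrees one and two freely. At a $G$-invariant vertex of the cube, the monomials in one orbit all have the same value. Hence the value of $\bar\lambda_{X_p}$ at such a vertex is congruent to its constant term modulo $p\,\Z_{(p)}$.

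Let $x\in\{\pm1\}^n$, and let $\pi^*x$ be the invariant vertex $x_{i,k}=x_i$. The group $G$ acts on the sharp structures lying over $\pi^*x$, and each free orbit contributes an element of $p\,\Z_{(p)}$ to $\bar\lambda_{X_p}(\pi^*x)$. By \eqref{E:transfer}, pull-back is a bijection from the sharp structures over $x$ to the fixed structures over $\pi^*x$. Theorem \ref{T:cong} now gives
\[
\bar\lambda_{X_p}(\pi^*x)\equiv\bar\lambda_X(x)\pmod{p\,\Z_{(p)}}.
\]
Consequently, for any two vertices $x$ and $x'$, the rational number $\bar\lambda_X(x)-\bar\lambda_X(x')$ lies in $p\,\Z_{(p)}$ for all large primes $p$. It is therefore zero. \qed

\section{Examples}\label{S:examples}

\subsection{A non-zero defect}

Let $X=(S^1\times S^3)\#2\overline{\C P}{}^2$. The standard cross-section $S^3$ has defect zero. Let $U$ be the boundary connected sum of a collar of this sphere with a neighborhood of an embedded $2$-sphere in the class $e_1-e_2$. The other boundary component of $U$ is a cross-section $Y\cong\R P^3$, and Lemma \ref{L:delta} gives
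\[
\delta(Y,\s)=\tfrac12(x_1-x_2)^2-1=-x_1x_2.
\]
So if $\delta$ were omitted from \eqref{E:w}, the result would depend both on the cross-section and on the \spinc{} structure, even for this manifold.

\subsection{Manifolds without homology sphere cross-sections}

Let $X_0$ be the mapping torus of the involution of $L(3,1)$ induced by complex conjugation, and let $X=X_0\#n\overline{\C P}{}^2$. Then $H_1(X;\Z)=\Z$ and $H_1(\tilde X;\Z)=\Z/3$. An integral homology sphere cross-section would make the latter group zero or infinite. So for $n\ge2$ the manifold $X$ satisfies neither hypothesis of \cite[Section 10]{MRS}. For $Y=L(3,1)$ the defect vanishes, every $\s$ restricts to the spin structure, and there is a spin filling of signature $\pm2$. Hence the common value of $\lsw$ on the $2^n$ sharp structures is congruent to $\pm1/4$ modulo $\Z$. In particular, it is not zero.

\subsection{Torsion}

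All three \spinc{} structures on $S^1\times L(3,1)$ are sharp. Take $Z$ to be the disc bundle of Euler number $-3$ over $S^2$. The values of $(c_1(\s_Z)^2-\sign Z)/8$ modulo $\Z$ are $1/12$, $1/12$ and $-1/4$, and these are also the values of $\lsw$ modulo $\Z$. Thus the hypothesis on $H_1(X;\Z)$ in the second statement of Theorem \ref{T:B} cannot be dropped.

\end{document}
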